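\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\gt}{\text{-}\mathrm{gt}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
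\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Grothendieck rings of towers of Coulomb branch algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantized Coulomb branch algebras $A(t)$ are nonabelian analogues of generalized Weyl algebras. They depend on a reductive group $G$ and a parameter $t$ recording a representation of $G$. For any $G$ with simply connected derived subgroup, we show that the direct sum over all $t$ of the Grothendieck groups of Gelfand--Tsetlin modules is a commutative ring in which characters multiply. The tensor product of modules is not exact, and its Euler characteristic is zero. We prove that the graded Euler characteristic is divisible by $(1-q)^{\operatorname{rank}G}$, and obtain the product from the quotient. For quivers, the product is dual to a homomorphism between enveloping algebras of different Kac--Moody types. For $\GL_n$ with fundamental matter we present the ring by generators and relations; the case $n=1$ is a theorem of Hartwig and Rosso. Every simple Gelfand--Tsetlin module, for instance over $\mathfrak{gl}_n$, is a subquotient of a tensor product of simple modules attached to irreducible representations of $G$.
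\end{abstract}
\maketitle

\section{Introduction}

Hartwig and Rosso \cite{HR} observed that twisted generalized Weyl algebras $A(t)$ over a fixed base ring $R$ form a \emph{tower}: the tensor product over $R$ of an $A(t)$-module and an $A(t')$-module is an $A(tt')$-module. This makes the sum of the Grothendieck groups of weight modules into a ring. They computed this ring in ranks $1$ and $2$ (see \cite{HR2} for finite orbits), factored the finite-dimensional simple $\mathfrak{sl}_2$-modules into Weyl algebra modules, and suggested that such towers should categorify algebras of independent interest.

The generalized Weyl algebras over $\C[z]$ are the quantized Coulomb branches of Braverman, Finkelberg and Nakajima \cite{BFN} for the group $\C^\times$. Other groups $G$ give the central quotients of $U(\mathfrak{gl}_n)$, truncated shifted Yangians and spherical cyclotomic rational Cherednik algebras \cite{BFN2,KN,Wee}. The role of weight modules is played by Gelfand--Tsetlin modules. In this paper we construct the Grothendieck ring of this tower, for arbitrary representations, masses and orbits of weights. We assume only that the derived subgroup of $G$ is simply connected.

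A coproduct is already known in this generality, from the work of Chan, Chan and Lam on shift operators \cite{CCL}. The difficulty lies in passing to Grothendieck groups. In \cite{HR} the ring $R$ acts semisimply, so $\otimes_R$ is exact. For nonabelian $G$ it acts with Jordan blocks even on simple modules, and exactness fails. The alternating sum of the modules $\Tor_i$ does not help, since it turns out to be zero.

Our main result (Theorem \ref{thm:ring}) recovers a product from the way in which this sum vanishes. Simple Gelfand--Tsetlin modules have graded lifts \cite{Web1,Web2}. If $r$ is the rank of $G$, we prove that the limit
\[
[L]\cdot[L']=\lim_{q\to1}\ \frac{1}{(1-q)^r}\sum_i(-1)^i[\Tor_i(L,L')]
\]
exists, is integral, and defines a commutative and associative product. The character of $[L]\cdot[L']$ is the pointwise product of the two characters. In particular, \emph{the product of a Gelfand--Tsetlin character for $(G,N)$ and one for $(G,N')$ is a virtual character for $(G,N\oplus N')$.} The word ``virtual'' cannot be removed (Example \ref{exa:negative}).

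The proof enlarges each category by letting a common mass vary over $\R$, and shows that simple objects of the larger category have linearly independent characters (Theorem \ref{thm:indep}). Such independence is known for Hecke algebras \cite{EM,BC} and quiver Hecke algebras \cite{KL}. Our argument moves a point towards the fixed space of a Weyl group element, an idea taken from He and Nie \cite{HN}.

We then compute the ring in two settings. For quivers, the tower categorifies homomorphisms $f_i\mapsto f_i\otimes f_i$ that add the off-diagonal entries of two Cartan matrices (Theorem \ref{thm:quiver}). For $\GL_n$ with copies of $\C^n$, the ring has generators $x_s^\pm$, $s\in\Z+\frac12$, and relations
\[
\prod_{k=0}^n\big(k\,x^+_{s_k}-(n-k)\,x^-_{s_k}\big)=0,\qquad s_0\le s_1\le\dots\le s_n
\]
(Theorem \ref{thm:simplex}). For $n=1$ these are the relations $x_s^-x_w^+=0$, $s\le w$, of \cite{HR}.

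Here is the plan of the paper.
\begin{itemize}
\item Section \ref{sec:coulomb} recalls an algebraic description of Coulomb branch algebras.
\item Section \ref{sec:towers} constructs the ring, and proves that simple modules are subquotients of tensor products (Theorem \ref{thm:factor}).
\item Section \ref{sec:words} treats quivers.
\item Section \ref{sec:simplex} treats $\GL_n$ with fundamental matter.
\end{itemize}

\subsection{Future Directions}
The following questions are not settled here.
\begin{itemize}
\item Our example of a negative structure constant does not come from a quiver. We do not know whether the structure constants in Section \ref{sec:words} are nonnegative. By \cite{VV}, this would be a positivity property of dual canonical bases.
\item The tensor product also makes the split Grothendieck groups into a ring, which we have not described.
\item In positive characteristic the stabilizers of weights are infinite, and the proof of Theorem \ref{thm:indep} does not apply. This is the analogue of the finite orbits of \cite{HR2}.
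\end{itemize}

\section{Coulomb branch algebras}\label{sec:coulomb}

The material of this section is essentially known. The category below is a version of Webster's extended category \cite{Web1}. Its description by two copies of a nil-Hecke algebra goes back to Teleman \cite{Tel}; see also \cite{Cri}. We prove the basis lemma in the form that we need.

Let $G$ be a connected complex reductive group of rank $r\geq1$ with simply connected derived subgroup. Let $W$ be its Weyl group, $X$ the cocharacter lattice of a maximal torus, and $V=X\otimes\R$. Let $R=\C[V_\C]$, with fraction field $F$. The group $\hat W=W\ltimes X$ acts on $V_\C$ by affine maps, and so on $R$. Put $\tilde V=V\oplus\R$, with last coordinate $\mu$ fixed by $\hat W$, and let $\tilde R=R[\mu]$, with fraction field $\tilde F$.

Let $\CW$ be either $\hat W$ or a subgroup of $W$ generated by reflections. The \emph{mirrors} of $\hat W$ are the hyperplanes $\alpha+k=0$ in $\tilde V$, for roots $\alpha$ and $k\in\Z$. In the finite case the mirrors are the reflecting hyperplanes. A mirror $H$ with equation $\alpha_H$ and reflection $s_H$ gives a Demazure operator $\partial_H=\alpha_H^{-1}(1-s_H)$. The \emph{nil-Hecke algebra} $\CH\subset\tilde F\rtimes\CW$ is generated by $\tilde R$, $\CW$ and all $\partial_H$. It acts on $\tilde R$.

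For points $x,y$ on no mirror, let $|y,x|$ be the number of mirrors separating them, and $\delta(y,x)$ the product of their equations. We use two standard facts \cite{KK}. The first follows from the triangularity of the Demazure basis attached to the alcove of $y$.
\begin{enumerate}[{\rm (N1)}]
\item If $\sum f_ww\in\CH$ and $|y,wx|$ is maximal among the $w$ with $f_w\ne0$, then $\delta(y,wx)f_w\in\tilde R$.
\item If $\CW$ is finite, then $\CH=\End_{\tilde R^{\CW}}(\tilde R)$ is a matrix algebra over $\tilde R^{\CW}$. The same holds after setting $\mu=0$.
\end{enumerate}

\begin{Definition}
A \emph{wall system} is a $\CW$-stable multiset $\Sigma$ of pairs
\[(h,\ell)=(\varphi+\mu+c,\ \varphi+\mu+c'),\qquad c\in\R,\quad c'\in\C,\]
where $\varphi$ is a nonzero character of the maximal torus, such that the family of \emph{walls} $\{h=0\}\subset\tilde V$ is locally finite. We call $\ell$ the \emph{label} of the wall. A \emph{chamber} is a component of the complement of the walls. A point is \emph{regular} if it lies on no wall and no mirror.
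\end{Definition}

For $x,y$ on no wall, put
\[d(y,x)=\prod_{h(x)>0>h(y)}\ell,\qquad\gamma(y,x)=\frac{d(y,x)}{d(x,y)}.\]
Then $\gamma(z,y)\gamma(y,x)=\gamma(z,x)$ and $w(\gamma(y,x))=\gamma(wy,wx)$. The polynomials $d(y,x)$ and $d(x,y)$ are coprime. Indeed, proportional labels have the same $\varphi$, and $\varphi+\mu$ cannot both decrease and increase from $x$ to $y$.

\begin{Definition}
For $a=\sum f_ww$, put $a^{y,x}=\sum f_w\gamma(y,wx)^{-1}w$. The category $\tilde B=\tilde B_\Sigma$ has as objects the points of $\tilde V$ on no wall. The morphisms from $x$ to $y$ are
\[\tilde B(y,x)=\{a\in\CH\mid a^{y,x}\in\CH\}.\]
\end{Definition}

These are closed under composition because $(ba)^{z,x}=b^{z,y}a^{y,x}$. The \emph{elementary morphisms} are
\[f\in\tilde B(x,x)\ \ (f\in\tilde R),\qquad w\in\tilde B(wx,x),\qquad d(y,x)\in\tilde B(y,x),\qquad\partial_H\in\tilde B(x,x)\ \ (x\in H).\]
Points in the same chamber are isomorphic through $d(y,x)=1$.

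For regular $x,y$, we call $|y,wx|$ the \emph{length} of the term $f_ww$ of a morphism from $x$ to $y$. Such a morphism is \emph{standard of type $w$} if it has the form
\[\pm\frac{d(y,wx)}{\delta(y,wx)}\,w+\text{terms of smaller length}.\]
Lengths are subadditive under composition, since
\begin{equation}\label{eq:triangle}
|y,vwx|\le|y,vz|+|z,wx|.
\end{equation}

\begin{Lemma}\label{lem:basis}
Let $x,y$ be regular.
\begin{enumerate}[{\rm (a)}]
\item If $z$ is a regular point of the segment $[x,y]$, then a product of standard morphisms of type $1$ in $\tilde B(y,z)$ and $\tilde B(z,x)$ is standard of type $1$.
\item For each $w\in\CW$, some product of elementary morphisms in $\tilde B(y,x)$ is standard of type $w$.
\item Any choice of one standard morphism of each type is a basis of $\tilde B(y,x)$ as a left $\tilde R$-module.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Along a segment, $d$ and $\delta$ are multiplicative and $|\cdot,\cdot|$ is additive. Now apply \eqref{eq:triangle}.

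(b) Replacing $x$ by $wx$, we may assume $w=1$. No wall is a mirror, so after moving $y$ slightly the segment meets the mirrors one at a time and away from the walls. By (a), it suffices to treat two kinds of segments. If there is no mirror on the segment, then $d(y,x)$ is standard. If there is one mirror $H$ and no wall, then $\partial_H$ is standard.

(c) Linear independence follows from triangularity. Let $f_ww$ be a term of maximal length in $a\in\tilde B(y,x)$, and put $g=\delta(y,wx)f_w$. By (N1) for $a$ and $a^{y,x}$, both $g$ and $g\,d(wx,y)/d(y,wx)$ are polynomials. By coprimality, $d(y,wx)$ divides $g$. We can therefore cancel this term with an $\tilde R$-multiple of the chosen morphism of type $w$, and continue by induction.
\end{proof}

Let $B=B_\Sigma$ be the category obtained by setting $\mu=0$, so that $B(y,x)\subset F\rtimes\CW$. The leading coefficients of standard morphisms remain nonzero. Hence $B(y,x)=\tilde B(y,x)/\mu\tilde B(y,x)$, and Lemma \ref{lem:basis} holds for $B$ over $R$.

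\begin{Definition}
Let $\Omega$ be the set of finite $W$-stable multisets of affine functions $\varphi+m$, with $\varphi$ a nonzero character and $m\in\C$. It is a monoid under union, which we write as $tt'$. For $t\in\Omega$, take $\CW=\hat W$ and
\[\Sigma=\{(\varphi+\mu+k,\ \varphi+m+\mu+k)\mid\varphi+m\in t,\ k\in\Z+\tfrac12\}.\]
The \emph{Coulomb branch algebra} is $A(t)=B_\Sigma(0,0)$.
\end{Definition}

\begin{Example}
Let $G=\C^\times$, and identify the multiset $t$ of functions $z+m$ with their product. Let $\sigma(z)=z-1$. Then $A(t)$ is generated over $\C[z]$ by $X^+=t(z-\frac12)\sigma$ and $X^-=\sigma^{-1}$. This is the rank one algebra $A(t)$ of \cite{HR}.
\end{Example}

\begin{Remark}
A representation $N=\bigoplus N_j$ of $G$ with masses $m_j\in\C$ gives the parameter $t$ consisting of all $\varphi+m_j$, with $\varphi$ a nonzero weight of $N_j$. Direct sums of representations correspond to products in $\Omega$. The algebra $A(t)$ is then the Iwahori version of the quantized Coulomb branch at $\hbar=1$. It is a matrix algebra over the algebra of \cite{BFN}; see \cite{Web1,Web2,Cri}. Our proofs do not use this identification.
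\end{Remark}

\section{Towers of Coulomb branch algebras}\label{sec:towers}

A \emph{$B$-module} is a linear functor $x\mapsto M_x$ from $B$ to vector spaces. Each $M_x$ is an $R$-module. All tensor products over $R$ use the left module structures. We begin with the coproduct of \cite{HR,CCL}, in the form that we need.

\begin{Proposition}\label{prop:coprod}
For wall systems $\Sigma,\Sigma'$, the formula $\Delta(fw)=fw\otimes w$ defines maps
\[\Delta:B_{\Sigma\sqcup\Sigma'}(y,x)\to B_\Sigma(y,x)\otimes_RB_{\Sigma'}(y,x).\]
If $M$ and $M'$ are modules over $B_\Sigma$ and $B_{\Sigma'}$, these maps make $x\mapsto M_x\otimes_RM'_x$ into a $B_{\Sigma\sqcup\Sigma'}$-module $M\otimes_RM'$. Likewise, the tensor product of an $A(t)$-module and an $A(t')$-module is an $A(tt')$-module. These operations are associative and commutative.
\end{Proposition}

\begin{proof}
The formula defines a coassociative and cocommutative map from $F\rtimes\CW$ to its tensor square over $F$. Its image consists of tensors $\sum a\otimes b$ with $\sum af\otimes b=\sum a\otimes bf$ for all $f\in R$. On such tensors factorwise multiplication is well defined, as is the factorwise action on tensor products of modules \cite{Tak}. The map $\Delta$ is multiplicative.

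By freeness, $B_\Sigma(y,x)\otimes_RB_{\Sigma'}(y,x)$ embeds in this tensor square. By Lemma \ref{lem:basis}, it remains to check the elementary morphisms. This is clear for $f$ and $w$, and we have
\[\Delta(d_{\Sigma\sqcup\Sigma'}(y,x))=d_\Sigma(y,x)\otimes d_{\Sigma'}(y,x),\qquad\Delta(\partial_H)=\partial_H\otimes1+s_H\otimes\partial_H.\qedhere\]
\end{proof}

Resolve $M$ by direct sums of the projective modules $B_\Sigma(-,y)$, tensor with $M'$, and take homology. This gives $B_{\Sigma\sqcup\Sigma'}$-modules $\Tor_i(M,M')$. Since the morphism spaces are free over $R$,
\begin{equation}\label{eq:tor}
\Tor_i(M,M')_x=\Tor_i^R(M_x,M'_x).
\end{equation}

\begin{Definition}
An $A(t)$-module $M$ is a \emph{Gelfand--Tsetlin module} if it is the direct sum of finite-dimensional generalized eigenspaces $M_\chi$ of $R$, for $\chi\in V_\C$. Its \emph{character} is the function $\chi\mapsto\dim M_\chi$. For a $\hat W$-orbit $\CO\subset V_\C$, let $A(t)\gt_\CO$ be the category of such modules with all weights in $\CO$.
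\end{Definition}

Gelfand--Tsetlin modules decompose over the orbits, and modules on different orbits have zero tensor product. So we fix $\CO=\hat W\chi_0$, and put
\[W_0=\{w\in W\mid w\chi_0\in\chi_0+X\},\qquad Z=R^{W_0}.\]
By Steinberg's theorem \cite{St}, $W_0$ is generated by the reflections in the roots $\alpha$ with $\alpha(\chi_0)\in\Z$. This is our only use of the hypothesis on $G$. Let $\CH_0$ be the nil-Hecke algebra of $W_0$. Let $R_+\subset R$ and $Z_+\subset Z$ be the ideals of functions vanishing at $0$.

\begin{Definition}
Let $B_t$ be the category attached to $\CW=W_0$ and the finite wall system
\[\{(\varphi+\mu-\Re m,\ \varphi+\mu)\mid\varphi+m\in t,\ \varphi(\chi_0)+m\in\Z+\tfrac12\}.\]
Let $\CC_t$ be the category of $B_t$-modules $M$ such that each $M_x$ is finite-dimensional and killed by a power of $R_+$. Put $(\ch M)(x)=\dim M_x$.
\end{Definition}

For an object $x$ of $B_t$, let $E_x=\prod_{h(x)<0}\ell$. Then $\gamma(y,x)=E_y/E_x$, so $b^{y,x}=E_y^{-1}bE_x$. For $\chi\in\chi_0+X$, put $x_\chi=(-\Re\chi,0)$. This point lies on no wall, because $h(x_\chi)=-\varphi(\chi)-m\in\Z+\frac12$.

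The next statement is a form of Webster's description of Gelfand--Tsetlin modules \cite{Web1,Web2}. We make the equivalence explicit in order to follow tensor products through it.

\begin{Proposition}\label{prop:local}
The category $A(t)\gt_\CO$ is equivalent to the category of modules over the full subcategory of $B_t$ on the objects $x_\chi$ whose values are finite-dimensional and killed by a power of $R_+$. The value at $x_\chi$ is $M_\chi$. These equivalences respect tensor products.
\end{Proposition}

\begin{proof}
For $a=\sum f_ww$, let $a_{\chi'\chi}$ be the sum of the terms with $w\chi=\chi'$. We use the following general result of \cite{DFO}, in the form given in \cite[Sec.~2]{Web2}. A module in $A(t)\gt_\CO$ is the same as a family of finite-dimensional $R$-modules $M_\chi$, supported at $\chi$, with compatible maps $M_\chi\to M_{\chi'}$ for the elements of the localization at $\chi'$ of $\{a\in A(t)\mid a=a_{\chi'\chi}\}$. Since $W\subset A(t)$, it suffices to take $\chi,\chi'\in\chi_0+X$. We compute these spaces.

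Let $S$ be the local ring of $\tilde R$ at $(\chi',0)$, and let $\tilde A=\tilde B_\Sigma(0,0)$ be the deformation of $A(t)$. We claim that $a\mapsto a_{\chi'\chi}$ preserves $S\tilde A$. The ring $S\otimes_\C\tilde R$ acts on the line $\tilde Fw$, by left and right multiplication, through $f\otimes g\mapsto f\,w(g)$. Let $I$ and $J$ be the annihilators of $a_{\chi'\chi}$ and $a-a_{\chi'\chi}$. The quotient by $I+J$ is finite over $S$. It has no point over the closed point of $S$, since $w^{-1}\chi'=\chi$ for the first group of terms and $w^{-1}\chi'\neq\chi$ for the second. By Nakayama's lemma $I+J=(1)$, which proves the claim. We may therefore do the computation before setting $\mu=0$.

Let $u_\chi$ be translation by $\chi$, and let $S_0$ be the local ring of $\tilde R$ at $0$. For $a=a_{\chi'\chi}$ in $\tilde F\rtimes\hat W$, put $b=u_{\chi'}^{-1}au_\chi\in\tilde F\rtimes W_0$. Then
\begin{equation}\label{eq:localH}
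a\in S\CH\iff b\in S_0\CH_0.
\end{equation}
Indeed, if $a\in S\CH$ then $b(\tilde R)\subset S_0$, and (N2) applies. The converse holds on generators.

Choose a generic $\tau\gg0$, and let $p=(\Re\chi,\tau)$ and $p'=(\Re\chi',\tau)$. Every $w$ in the support of $a$ sends $p$ to $p'$, so the cocycle identity gives
\[a^{0,0}=\gamma(p',0)\,a\,\gamma(p,0)^{-1}.\]
A label vanishes at $(\chi,0)$ exactly when $k=-\varphi(\chi)-m$. For its wall, $h(p)=\tau-\Re m>0$ and $h(0)=k$. Hence $u_\chi^{-1}(\gamma(p,0))$ equals $E_{x_\chi}^{-1}$ times a unit of $S_0$, and similarly for $\chi'$. By \eqref{eq:localH}, we have $a^{0,0}\in S\CH$ if and only if $E_{x_{\chi'}}^{-1}bE_{x_\chi}\in S_0\CH_0$.

Thus $a\mapsto b$ identifies the required space with the localization of $B_t(x_{\chi'},x_\chi)$ at $R_+$. This identification respects composition. It respects tensor products because $\Delta$ commutes with translations and with the projections $a\mapsto a_{\chi'\chi}$.
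\end{proof}

\begin{Remark}\label{rem:quotient}
Choose one point in each of the finitely many chambers, and let $\FB$ be the sum of the spaces $B_t(y,x)$ over these points. This algebra is a finite module over its central subalgebra $Z$. The objects of $\CC_t$ are the finite-dimensional $\FB$-modules killed by a power of $Z_+$. By Proposition \ref{prop:local}, $A(t)\gt_\CO$ is the corresponding category for $e\FB e$, for an idempotent $e$. So its objects have finite length, and $K_0(A(t)\gt_\CO)$ is the quotient of $K_0(\CC_t)$ by the classes of the simple modules that vanish at every $x_\chi$.
\end{Remark}

We grade $B_t$ by giving linear forms degree $1$ and $W_0$ degree $0$. The map $\Delta$ is homogeneous. Simple objects of $\CC_t$ are modules over the finite-dimensional graded algebra $\FB/Z_+\FB$. Hence they admit gradings, unique up to shift, and graded simple modules are simple \cite{GG}. The graded Grothendieck group $K_0^{\mathrm{gr}}(\CC_t)$ is therefore free over $\Z[q^{\pm1}]$, and its quotient by $1-q$ is $K_0(\CC_t)$. We write $\ch_q$ for the graded character.

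The following theorem is the main step. Its proof needs all the chambers in $\tilde V$, including those that contain no $x_\chi$.

\begin{Theorem}\label{thm:indep}
The characters of the simple objects of $\CC_t$ are linearly independent.
\end{Theorem}

\begin{proof}
Suppose that $\sum n_L\ch L=0$. For $a\in B_t(x,x)$, put $\theta(a)=\sum n_L\tr(a,L_x)$. Then $\theta(ab)=\theta(ba)$ whenever both products are defined. The trace functions of distinct simple $\FB$-modules are linearly independent, so it suffices to prove that $\theta=0$.

For regular $x$, let $B_{<k}(x)\subset B_t(x,x)$ consist of the morphisms whose terms all have length less than $k$. Assume by induction that $\theta$ vanishes on $B_{<k}(x)$ for every regular $x$. This is trivial for $k=0$. When $|x,wx|\le k$, let $Y(w,x)\subset B_t(x,x)$ be the space of morphisms of the form
\[gw+\text{terms of length less than }k,\qquad g\in F.\]
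By Lemma \ref{lem:basis}, these spaces span $B_{<k+1}(x)$. So we must show that $\theta$ vanishes on $Y(w,x)$. We may assume $|x,wx|=k$.

\emph{Step 1: moving the point.} Let $z$ be a regular point of $[x,wx]$. By \eqref{eq:triangle}, $|z,wz|\le|z,wx|+|x,z|=k$. We claim that
\begin{equation}\label{eq:move}
\theta(Y(w,x))\subset\theta(Y(w,z)).
\end{equation}
Take standard morphisms $T\in B_t(x,z)$ and $T'\in B_t(z,wx)$ of type $1$. By Lemma \ref{lem:basis},
\[Y(w,x)=R\,TT'w+B_{<k}(x).\]
For $f\in R$ we have $\theta(fTT'w)=\theta(T'wfT)$. Each term of $T'wfT$ is a multiple of some $v'wv$, with $v'$ in the support of $T'$ and $v$ in that of $T$. Its length is at most $|z,v'wx|+|x,vz|$, which is less than $k$ unless $v=v'=1$. Hence $T'wfT\in Y(w,z)$, proving \eqref{eq:move}.

\emph{Step 2: convergence.} Fix a $W_0$-invariant inner product on $\tilde V$. Let $p$ be the projection of $x$ to the fixed space of $w$. This space contains the $\mu$-axis, which is transverse to every wall. After moving $x$ slightly in that direction, we may assume that $p$ lies on no wall.

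Put $x_0=x$ and $x_{j+1}=(1-c_j)x_j+c_j\,wx_j$, where $c_j\in[\frac13,\frac23]$ is chosen so that $x_{j+1}$ is regular. For each eigenvalue $\zeta\ne1$ of $w$, the numbers $|1-c_j+c_j\zeta|$ are bounded by a constant less than $1$. Therefore $x_j\to p$. If $|x_j,wx_j|<k$ for some $j$, we are done by \eqref{eq:move} and induction. Otherwise, \eqref{eq:move} allows us to assume that $x$ and $wx$ lie in a ball about $p$ which meets no wall, and meets only the mirrors through $p$.

\emph{Step 3: the limit point.} The stabilizer $W_p$ of $p$ contains $w$ and is generated by the reflections in the mirrors through $p$. Let $\CH_p=\End_{R^{W_p}}(R)\subset B_t(p,p)=B_t(x,x)$ be its nil-Hecke algebra. The standard morphism of type $w$ constructed in Lemma \ref{lem:basis}(b) now lies in $\CH_p$, so $Y(w,x)\subset\CH_p+B_{<k}(x)$.

By (N2), $\CH_p$ has a unique simple module on which $R_+$ is nilpotent. So the trace of $\CH_p$ on $L_p$ is $\dim L_p$ times a functional independent of $L$. Since $\sum n_L\dim L_p=0$, the functional $\theta$ vanishes on $\CH_p$. This completes the induction.
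\end{proof}

The \emph{polynomial module} $P^t$ has the value $R$ at every object of $B_t$, with the natural action. It is faithful, and $P^{tt'}\simeq P^t\otimes_RP^{t'}$. The quotient $\bar P^t=P^t/Z_+P^t$ lies in $\CC_t$. Each of its values is the coinvariant algebra $\bar R=R/Z_+R$, which has dimension $|W_0|$.

\begin{Theorem}\label{thm:ring}
For graded $M\in\CC_t$ and $M'\in\CC_{t'}$, put $\varepsilon(M,M')=\sum_i(-1)^i[\Tor_i(M,M')]$.
\begin{enumerate}[{\rm (a)}]
\item The class $\varepsilon(M,M')$ is divisible by $(1-q)^r$ in $K_0^{\mathrm{gr}}(\CC_{tt'})$.
\item The formula
\[[M]\cdot[M']=\frac{\varepsilon(M,M')}{(1-q)^r}\bigg|_{q=1}\]
makes $\bigoplus_tK_0(\CC_t)$ into a commutative associative ring, and $\ch([M]\cdot[M'])=\ch M\cdot\ch M'$.
\item This product descends to maps
\[K_0(A(t)\gt_\CO)\otimes_\Z K_0(A(t')\gt_\CO)\to K_0(A(tt')\gt_\CO)\]
under which Gelfand--Tsetlin characters multiply pointwise.
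\end{enumerate}
\end{Theorem}

\begin{proof}
(a) A graded resolution of $M$ gives gradings on the modules $\Tor_i(M,M')$. By \eqref{eq:tor}, they lie in $\CC_{tt'}$ and vanish for $i>r$. The Hilbert series of $R$ is $(1-q)^{-r}$, so a finite graded free resolution of each $M_x$ gives
\begin{equation}\label{eq:hilbert}
\ch_q\varepsilon(M,M')=(1-q)^r\,\ch_qM\cdot\ch_qM'.
\end{equation}
Suppose that all values of $\ch_q\xi$ are divisible by $1-q$, for some $\xi\in K_0^{\mathrm{gr}}(\CC_{tt'})$. Then $\xi|_{q=1}$ has zero character, so it is zero by Theorem \ref{thm:indep}. Thus $\xi$ is divisible by $1-q$. Apply this $r$ times to \eqref{eq:hilbert}.

(b) The character formula follows from \eqref{eq:hilbert}. By Theorem \ref{thm:indep}, it determines $[M]\cdot[M']$. Hence the product depends only on the ungraded classes, and it is bilinear, commutative and associative. It is defined on all classes because simple modules admit gradings.

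(c) If $M$ vanishes at every $x_\chi$, then by \eqref{eq:tor} so do all composition factors of all $\Tor_i(M,M')$. The kernels in Remark \ref{rem:quotient} therefore form an ideal. Characters on $\CO$ are $W$-invariant, so they are determined by their values on $\chi_0+X$, where (b) applies.
\end{proof}

\begin{Definition}
For a submonoid $\Gamma\subset\Omega$, the \emph{Grothendieck ring of the tower} is the $\Gamma$-graded algebra
\[\scA(\Gamma,\CO)=\bigoplus_{t\in\Gamma}\C\otimes_\Z K_0(A(t)\gt_\CO).\]
\end{Definition}

\begin{Remark}
Comparing characters in $\CC_t$ shows that $[\bar P^1]/|W_0|$ is the identity of $\scA(\Gamma,\CO)$. It also shows that $[M]\cdot[M']=[M\otimes_RM']$ whenever $R_+$ acts by zero on $M$ and $M'$. If $G$ is a torus, this applies to all simple modules. For $G=\C^\times$ we thus recover the product of \cite{HR}.
\end{Remark}

The next result is our analogue of the factorization into Weyl algebra modules in \cite{HR}.

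\begin{Theorem}\label{thm:factor}
Let $t=t_1\cdots t_k$ in $\Omega$. Every simple module in $A(t)\gt_\CO$ is a composition factor of $L_1\otimes_R\dots\otimes_RL_k$, for some simple modules $L_j\in A(t_j)\gt_\CO$.
\end{Theorem}

\begin{proof}
Let $L\in\CC_t$ be the corresponding simple object. As a $\FB$-module, $P^t$ is faithful and finite over $Z$. So $\FB$ embeds in a finite direct sum $Q$ of copies of $P^t$. By the Artin--Rees lemma, $\FB\cap Z_+^cQ\subset Z_+\FB$ for some $c$. Since $L$ is a quotient of $\FB/Z_+\FB$, it is a composition factor of
\[P^t/Z_+^cP^t\simeq(P^{t_1}/Z_+^cP^{t_1})\otimes_R\dots\otimes_R(P^{t_k}/Z_+^cP^{t_k}).\]
Choose composition series of the $k$ factors. By right exactness, $L$ is a composition factor of a tensor product of simple objects $L_j\in\CC_{t_j}$. Since $L$ is nonzero at some $x_\chi$, so is each $L_j$. Now apply Proposition \ref{prop:local}.
\end{proof}

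\begin{Example}
Let $G=\GL_1\times\dots\times\GL_{n-1}$ and $N=\bigoplus_{j=1}^{n-1}\operatorname{Hom}(\C^j,\C^{j+1})$. As the masses vary, the algebras $A(t)$ are Morita equivalent to the central quotients of $U(\mathfrak{gl}_n)$ \cite{Wee,Web2}. The representation $N$ has $2n-2$ irreducible summands. So every simple Gelfand--Tsetlin $\mathfrak{gl}_n$-module, and in particular every simple highest weight module, corresponds to a subquotient of a tensor product of $2n-2$ simple modules, one for each summand. For $n=2$ the factors are two Weyl algebra modules.
\end{Example}

We end the section with one explicit simple module in each $\CC_t$. Let $x_+=(0,\tau)$ with $\tau\gg0$, so that $E_{x_+}=1$.

\begin{Lemma}\label{lem:euler}
The spaces $E_x\bar R$ form a simple submodule $S^t$ of $\bar P^t$. It is the only simple object of $\CC_t$ that is nonzero at $x_+$.
\end{Lemma}

\begin{proof}
By definition, $\tilde B_t(x,x_+)=E_x\CH_0$. So $S^t$ is the submodule generated by the value $\bar R$ at $x_+$. By (N2), $\bar R$ is the only simple $B_t(x_+,x_+)$-module on which $R_+$ is nilpotent. This gives uniqueness. The morphism $d(x_+,x)=1$ acts injectively, so every nonzero submodule of $S^t$ is nonzero at $x_+$ and hence equals $S^t$.
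\end{proof}

\begin{Example}\label{exa:negative}
Structure constants in the basis of simple modules can be negative. Let $G=\mathrm{SL}_4$, $\CO=X$ and $t=\{z_i+z_j-\frac12\mid i<j\}$, which corresponds to $\Lambda^2\C^4$. The weight $0$ gives the chamber of $x_+$. For $\chi=(1,1,-1,-1)$ we have $E_{x_\chi}=z_1+z_2$ at $\mu=0$.

The algebra $\bar R$ is free of rank $4$ over $H^*(\mathrm{Gr}(2,4))$. On the latter, multiplication by the hyperplane class $z_1+z_2$ has rank $4$, and multiplication by its square has rank $3$. So at the weights $(0,\chi)$ the character of $S^t$ has values $(24,16)$, and that of $S^{t^2}$ has values $(24,12)$.

Evaluating at $0$, we see from Lemma \ref{lem:euler} that $[S^{t^2}]$ has coefficient $24$ in $[S^t]\cdot[S^t]$. The remaining terms have total value $16^2-24\cdot12=-32$ at $\chi$. One of them must have a negative coefficient.
\end{Example}

\section{Quiver setting (Words)}\label{sec:words}

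Let $I=\{1,\dots,l\}$ and $G=\prod_{i\in I}\GL_{\nu_i}$, with coordinates $z_{i,b}$ on $V$. We call $i$ the \emph{color} of $z_{i,b}$. Take $\CO=X$ and $\chi_0=0$, so that $W_0=W$.

Let $a=(a_{ij})$ be a symmetric matrix of nonnegative integers with zero diagonal. Let $t_a$ consist of the functions $z_{j,c}-z_{i,b}+\frac12$, for $i<j$, each with multiplicity $a_{ij}$. This is the parameter of the quiver with $a_{ij}$ arrows from $i$ to $j$. Since $t_at_{a'}=t_{a+a'}$, these parameters form a submonoid $\Gamma\subset\Omega$.

Let $U_a$ be the enveloping algebra of the positive part of the Kac--Moody algebra with Cartan matrix $2-a$. It has generators $f_i$, $i\in I$, and the Serre relations $(\operatorname{ad}f_i)^{a_{ij}+1}f_j=0$ for $i\ne j$. Let $U_{a,\Z}$ be the subring generated by the divided powers $f_i^{(k)}$. A \emph{word} is a sequence in $I$ in which each $i$ occurs $\nu_i$ times.

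\begin{Definition}
Let $\mathcal F_a$ be the space of complex functions $g$ on words with the following property. For $i\neq j$ and any family of words $\mathbf u\,i^k\,j\,i^{p-k}\,\mathbf v$, $0\le k\le p$, the value of $g$ is a polynomial in $k$ of degree at most $a_{ij}$.
\end{Definition}

\begin{Theorem}\label{thm:quiver}
\begin{enumerate}[{\rm (a)}]
\item Characters give an isomorphism of graded algebras $\scA(\Gamma,\CO)\simeq\bigoplus_a\mathcal F_a$, where the right side has the pointwise product.
\item There is a ring homomorphism
\[D:U_{a+a',\Z}\to U_{a,\Z}\otimes_\Z U_{a',\Z},\qquad f_i\mapsto f_i\otimes f_i.\]
\item The group $K_0(A(t_a)\gt_\CO)$ is the dual lattice of the weight $\nu$ part of $U_{a,\Z}$. The product of Theorem \ref{thm:ring} is dual to $D$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We first recall why these categories are module categories of quiver Hecke algebras (compare \cite{Web2}). In the slice $\mu=\frac12$, the walls of $B_{t_a}$ are $z_{j,c}=z_{i,b}$. The point $x_\chi$ is in the same chamber as the point of the slice with coordinates $-\chi_{i,b}-i\epsilon$, for small $\epsilon>0$. Every ordering of the coordinates occurs for some $\chi$. So the chambers containing a point $x_\chi$ are exactly those that meet the slice.

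Up to $W$, an ordering of the coordinates is a word. Choose a point $x_{\mathbf i}$ of the slice for each word $\mathbf i$. The proof of Lemma \ref{lem:basis}(b) can be carried out within the slice, exchanging two adjacent coordinates at a time. Hence $\bigoplus B_{t_a}(x_{\mathbf j},x_{\mathbf i})$ is the algebra of operators on $\bigoplus_{\mathbf i}R$ generated by polynomials and by these exchanges. For equal colors the exchange is a Demazure operator. For colors $i<j$ it is multiplication by $(z_{j,c}-z_{i,b})^{a_{ij}}$ in one direction and by $1$ in the other. This is the quiver Hecke algebra in its faithful polynomial representation \cite{KL,Rou}.

The categorification theorem \cite{KL,Rou,VV} states, at $q=1$, that
\[\langle[M],f_{i_1}\cdots f_{i_r}\rangle=\dim M_{x_{\mathbf i}}\]
defines a perfect pairing between the Grothendieck group of finite-dimensional nilpotent modules of this algebra and the weight $\nu$ part of $U_{a,\Z}$. With Proposition \ref{prop:local}, this proves the first assertion of (c).

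A function on words kills the Serre relations exactly when its $(a_{ij}+1)$-st differences in $k$ vanish on all the families above. So the dual of the weight $\nu$ part of $U_a$ is $\mathcal F_a$. Now (a) follows from Theorem \ref{thm:ring}(c).

In particular $\mathcal F_a\mathcal F_{a'}\subset\mathcal F_{a+a'}$ for every $\nu$. The transpose of the pointwise product sends each monomial $f$ in the $f_i$ to $f\otimes f$. This defines $D$ over $\C$ and proves the rest of (c). Finally, $D(f_i^{(k)})=k!\,f_i^{(k)}\otimes f_i^{(k)}$, which gives (b).
\end{proof}

\begin{Remark}
Take $l=2$ and $\nu=(n,n)$. For $a_{12}=1$ there are $n+1$ simple modules. For $a_{12}=2$, the PBW theorem for $\hat{\mathfrak{sl}}_2$ gives at least as many simple modules as there are partitions of $n$. For large $n$ this exceeds $(n+1)^2$. So the passage to composition factors in Theorem \ref{thm:factor} is necessary.
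\end{Remark}

\section{One vertex setting (Simplex)}\label{sec:simplex}

Let $G=\GL_n$ and $\CO=\Z^n$. For $s\in\Z+\frac12$, put $t_s=\{z_1-s,\dots,z_n-s\}$, and let $\Omega'$ be the monoid generated by all $t_s$. The algebras $A(t)$, $t\in\Omega'$, are Morita equivalent to truncated shifted Yangians of $\mathfrak{sl}_2$ \cite{BFN2}. For $n=1$ they form the rank one tower of \cite{HR}.

For $\chi\in\Z^n$, let $N_s(\chi)$ be the number of indices $i$ with $\chi_i>s$. Write $t=t_{s_1}^{m_1}\cdots t_{s_l}^{m_l}$, with $s_1<\dots<s_l$ and all $m_j>0$. The walls of $B_t$ are $z_i+\mu+s_j=0$. Every chamber contains a point $x_\chi$, so $A(t)\gt_\CO\simeq\CC_t$. The $S_n$-orbits of chambers correspond to the integer points of the simplex
\begin{equation}\label{eq:simplex}
n\ge N_{s_1}\ge\dots\ge N_{s_l}\ge0.
\end{equation}
By Theorem \ref{thm:indep}, characters embed $K_0(\CC_t)$ in the space of functions on these points. Let
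\[\Lambda(t)=\{(k_1,\dots,k_l)\in\Z^l\mid0\le k_j\le m_j,\ k_1+\dots+k_l\le n\}.\]

\begin{Lemma}\label{lem:bound}
The rank of $K_0(\CC_t)$ is at most $|\Lambda(t)|$.
\end{Lemma}

\begin{proof}
Consider the star-shaped quiver with $l$ leaves of dimension $1$, a center of dimension $n$, and $m_j$ arrows from the $j$-th leaf to the center. In the slice used in Section \ref{sec:words}, take the full subcategory on the points whose $j$-th leaf coordinate is $-s_j$ for each $j$. The leaf variables are central. Setting them to zero sends standard morphisms to standard morphisms of $B_t$. By Lemma \ref{lem:basis}, the quotient is equivalent to $B_t$.

Every simple object of $\CC_t$ is therefore the restriction of a simple module for this quiver. By Theorem \ref{thm:quiver}, its character is a polynomial of degree at most $m_j$ in $N_{s_j}$ when the other coordinates in \eqref{eq:simplex} are fixed.

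Put $k_j=N_{s_j}-N_{s_{j+1}}$, where $N_{s_{l+1}}=0$. If $k_j>m_j$ at some point, then the value of a character there is determined by its values at the points obtained by lowering $N_{s_j}$ by $1,\dots,m_j+1$. By induction on $\sum_jN_{s_j}$, a linear combination of characters is determined by its values at the points with $(k_1,\dots,k_l)\in\Lambda(t)$.
\end{proof}

\begin{Lemma}\label{lem:generators}
The characters of $S^{t_s}$ and $\bar P^{t_s}/S^{t_s}$ are $(n-1)!\,(n-N_s)$ and $(n-1)!\,N_s$, respectively.
\end{Lemma}

\begin{proof}
Where $N_s=k$, we may assume that $E_x=z_1\cdots z_k$ at $\mu=0$. The algebra $\bar R$ is free of rank $k!\,(n-k)!$ over $H^*(\mathrm{Gr}(k,n))$. On the Schur basis of the latter, multiplication by $z_1\cdots z_k$ adds a full column, so it has rank $\binom{n-1}{k}$. Hence $\dim E_x\bar R=(n-1)!\,(n-k)$. The second formula follows because $\dim\bar R=n!$.
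\end{proof}

\begin{Theorem}\label{thm:simplex}
There is an isomorphism of $\Omega'$-graded algebras
\[\C[x_s^\pm\mid s\in\Z+\tfrac12]/(\mathrm{Rels})\simeq\scA(\Omega',\CO),\qquad x_s^-\mapsto\frac{[S^{t_s}]}{(n-1)!},\quad x_s^+\mapsto\frac{[\bar P^{t_s}/S^{t_s}]}{(n-1)!},\]
where $x_s^\pm$ has degree $t_s$ and the relations are
\begin{equation}\label{eq:rels}
\prod_{k=0}^n\big(k\,x^+_{s_k}-(n-k)\,x^-_{s_k}\big)=0\qquad\text{for all }s_0\le s_1\le\dots\le s_n.
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:generators}, the images of $x_s^+$ and $x_s^-$ have characters $N_s$ and $n-N_s$. By Theorem \ref{thm:ring}, the left side of \eqref{eq:rels} is sent to a class with character
\[n^{n+1}\prod_{k=0}^n\big(N_{s_k}-(n-k)\big).\]
For a fixed weight $\chi$, the map $k\mapsto n-N_{s_k}(\chi)$ is a nondecreasing map from $\{0,\dots,n\}$ to itself. It therefore has a fixed point, and the corresponding factor vanishes at $\chi$. Since characters determine classes, the relations hold. We obtain a graded homomorphism $\Phi$ from the quotient to $\scA(\Omega',\CO)$.

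Put $y_s=x_s^++x_s^-$, whose image has the constant character $n$. The $k$-th factor in \eqref{eq:rels} equals $n\,x^+_{s_k}-(n-k)y_{s_k}$. So the relations express any product of $n+1$ variables $x^+_s$ through monomials in the $x^+_s$ and $y_s$ with fewer factors $x^+_s$. The component of degree $t=t_{s_1}^{m_1}\cdots t_{s_l}^{m_l}$ is thus spanned by
\begin{equation}\label{eq:monomials}
\prod_{j=1}^l(x_{s_j}^+)^{k_j}\,y_{s_j}^{\,m_j-k_j},\qquad(k_1,\dots,k_l)\in\Lambda(t).
\end{equation}
Up to nonzero scalars, the images of these elements have characters $\prod_jN_{s_j}^{k_j}$. These are distinct monomials of total degree at most $n$. In the coordinates $N_{s_j}-N_{s_{j+1}}$, the set \eqref{eq:simplex} is the $n$-th dilate of the standard simplex. By Newton interpolation, a polynomial of degree at most $n$ that vanishes on its integer points is zero. So the images of \eqref{eq:monomials} are linearly independent, and $\Phi$ is injective. By Lemma \ref{lem:bound}, it is also surjective.
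\end{proof}

\end{document}
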